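\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amscd,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{thm}
\newcommand{\newpara}{\medskip\noindent\refstepcounter{thm}{\bf(\thethm)\;}}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\KK}{\mathbb K}
\newcommand{\al}{\alpha}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
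\newcommand{\et}{\mathrm{et}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title{\textbf{On the Rost kernel of wildly ramified division algebras over henselian discrete valuation fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a henselian excellent discrete valuation field with residue field $k$. Hu and Wu gave a criterion for Suslin's conjecture on the Rost kernel to hold over $F$ in prime period $\ell\neq\car(k)$. We extend it to $\ell=\car(k)=p$, with no restriction on the ramification, when $[k:k^p]\le p^2$. Under this condition we show that, for a division algebra of any $p$-power degree, the Rost kernel modulo reduced norms is the same as for an explicit tame algebra. We compute this group at all primes and all periods when $F$ has dimension at most $3$, and show that it vanishes over all $3$-local fields. The condition on $[k:k^p]$ is sharp: if it fails, so does Suslin's conjecture over $k(\!(t)\!)$, already in period $p$ when $p$ is odd.
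\end{abstract}

\noindent{\bf Key words:} Reduced norms, Rost invariant, wild ramification, topological cyclic homology

\medskip

\noindent{\bf MSC classification:} 16K50, 11S25, 19D55

\section{Introduction}

Let $F$ be a field and $\ell$ a prime. We abbreviate $H^d(F,\,\Q_\ell/\Z_\ell(d-1))$ to $H^d(F)$, using Kato--Milne cohomology if $\ell=\car(F)$. A central division $F$-algebra $D$ whose Brauer class $\al$ has period $\ell^s$ determines three subgroups of $F^*$:
\[
\Nrd(\al)=\Nrd(D^*)\;\subseteq\;\cS(\al)=\prod_{i=0}^s\Nrd(\ell^i\al)^{\ell^i}\;\subseteq\;\cR(\al)=\{\lambda\,|\,\al\cup(\lambda)=0\}\,.
\]
The largest is the \emph{Rost kernel}. Suslin conjectured that $\cR(\al)=\cS(\al)$ (\cite[24.6]{Su}); there are counterexamples (\cite[\S2]{Me1}). Following Hu and Wu \cite{HW}, we call $F$ \emph{Rost $\ell^s$-divisible} if the equality holds whenever $\per(\al)\,|\,\ell^s$, and \emph{Rost divisible} if it holds for all $\ell$ and $s$. We also put
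\[
\cX(D):=\cR(\al)/\Nrd(\al)\,,
\]
the kernel of the Rost invariant of $\mathbf{SL}_1(D)$. We write $\dim_\ell$ for Kato's $\ell$-dimension. It equals $\cd_\ell$ in characteristic $\neq\ell$. In characteristic $\ell$, the condition $\dim_\ell(k)\le2$ means that $[k:k^\ell]\le\ell^2$ and that $H^3$ vanishes on all finite extensions of $k$.

Here are the earlier results closest to ours.

\begin{example}\label{known}
In (2)--(4), $F$ is a henselian excellent discrete valuation field with residue field $k$. An algebra over $F$ is \emph{tame} if an unramified extension splits it.
\begin{enumerate}
\item One has $\cR(\al)=\Nrd(\al)$ if $\ind(\al)=\ell$ or if $\dim_\ell(F)\le2$ (\cite[24.4, 24.8]{Su}, \cite[Thms.\;6, 7]{Gi}), and also if $F$ is a $2$-local field (\cite[\S3.1, Thm.\;3]{Ka2}).
\item Let $\ell\neq\car(k)$. If every cyclic extension $L/k$ of degree $1$ or $\ell$ is Rost $\ell$-divisible and has injective corestriction $H^3(L)\to H^3(k)$, then $F$ is Rost $\ell$-divisible (\cite[Thm.\;1.4]{HW}). This applies when $\cd_\ell(k)\le2$, when $k$ is $2$-local, and when $k=k_0(\!(x)\!)(\!(y)\!)(\!(z)\!)$ with $k_0$ algebraically closed. Higher periods are left open there, apart from \cite[Thm.\;1.6]{HW}.
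\item Let $\ell=\car(k)=p$. An analog of (2) holds for tame classes of period $p$, under a period-index hypothesis (\cite[Thm.\;5.3]{HW}). If $[k:k^p]\le p$, then $F$ is Rost $p$-divisible (\cite[Cor.\;5.6]{HW}).
\item Let $k$ be a global function field. Then $\cR(\al)=\Nrd(\al)$ if $\ell\neq\car(k)$ (\cite{PPS}), and for $\ell=\car(k)$ if $\al$ is tame or of period $\ell$ (\cite{Hu}). Hu expects the last restriction to be unnecessary.
\end{enumerate}
\end{example}

The wild algebras occurring in (3) and (4) all have degree $p$, by a lemma of Kato, and so fall under (1). The aim of this paper is to treat wild algebras of arbitrary degree. Our first result extends the theorem of Hu and Wu to the residue characteristic. Only their second hypothesis is needed.

\begin{thm}\label{main}
Let $F$ be a henselian excellent discrete valuation field whose residue field $k$ has characteristic $p$ and satisfies $[k:k^p]\le p^2$. Suppose that $\Cor_{L/k}:H^3(L)\to H^3(k)$ is injective for every cyclic extension $L/k$ of degree $p$.

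Then $F$ is Rost $p$-divisible.
\end{thm}

The proof (see \S\ref{secproofs}) rests on a reduction to tame algebras that is valid in every period. Let $v$ be the normalized valuation of $F$. Let $\ov D$ be the residue division algebra of $D$, let $\Pi$ be a uniformizer of $D$, and let $\sigma$ be the automorphism of $\ov D$ induced by conjugation by $\Pi$. Put $\nu=v(\Nrd\Pi)$, and define
\[
w_D:\;\cX(D)\lra\Q/\Z\;;\quad\lambda\longmapsto v(\lambda)/\nu\,.
\]
Thus $w_D$ is injective if and only if every unit in $\cR(\al)$ is a reduced norm. The skew Laurent series ring
\[
D^\flat:=\ov D(\!(x\,;\sigma)\!)
\]
is a tame division algebra over its own center. We call it the \emph{tame model} of $D$.

\begin{thm}\label{model}
Let $F$ be a henselian excellent discrete valuation field whose residue field $k$ has characteristic $p$ and satisfies $[k:k^p]\le p^2$. For every central division $F$-algebra $D$ of $p$-power degree, there is an isomorphism $\cX(D)\cong\cX(D^\flat)$ carrying $w_D$ to $w_{D^\flat}$.
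\end{thm}

This leads to a computation of the Rost kernel at all primes and all periods.

\begin{thm}\label{periods}
Let $F$ be a henselian excellent discrete valuation field with residue field $k$. Let $\ell$ be any prime and $D$ a central division $F$-algebra of $\ell$-power degree, with class $\al$.
\begin{enumerate}
\item If $\dim_\ell(k)\le2$, then every unit in $\cR(\al)$ is a reduced norm, and $\cX(D)$ is cyclic of order $\ind(\ov D)/\per(\ov D)$.
\item If $k$ is a $2$-local field, then $\cR(\al)=\Nrd(\al)$. The same holds if $k=k_0(\!(x)\!)(\!(y)\!)(\!(z)\!)$ with $k_0$ algebraically closed of characteristic $\neq\ell$.
\end{enumerate}
\end{thm}

Part (2) settles the question of higher periods for the last two kinds of fields in Example\;\ref{known} (2), with a conclusion stronger than Suslin's conjecture. In the situation of part (1), $F$ is Rost $\ell$-divisible for every $\ell$, by Theorem\;\ref{main} and Example\;\ref{known} (2). In higher period, the conjecture holds for $\al$ exactly when $v(\cR(\al))=v(\cS(\al))$; we do not claim that this is always so.

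\begin{coro}
With $F$, $k$ and $\ell$ as in Theorem$\;\ref{periods}$, one has $\cR(\al)=\Nrd(\al)$ for all $\ell$-primary classes $\al$ in each of the following cases:
\begin{enumerate}
\item $k$ is the function field of a surface over an algebraically closed field of any characteristic;
\item $\ell=\car(k)$ and $[k:k^\ell]\le\ell$ (e.g.\ $k$ is a global function field);
\item $k$ is a henselian discrete valuation field of residue characteristic $\neq\ell$, and $\cd_\ell(k)\le2$.
\end{enumerate}
\end{coro}
\begin{proof}
In each case $\dim_\ell(k)\le2$, and period equals index for $\ell$-primary classes over finite extensions of $k$. For (1) see \cite[Thm.\;4.2.2.3]{Li} and \cite[Example\;5.7]{HW}. For (2) this is Albert's theorem (\cite[Lemma\;9.1.7]{GS}). In (3) the Brauer group is computed by its residue map, since the residue field of $k$ has $\cd_\ell\le1$.
\end{proof}

Case (2) confirms Hu's expectation, and case (3) removes the roots of unity from \cite[Thm.\;1.6]{HW}.

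One would like to drop the bound on $[k:k^p]$ altogether. This is impossible.

\begin{thm}\label{sharp}
Let $k$ be any field of characteristic $p$ with $[k:k^p]\ge p^3$, and let $F=k(\!(t)\!)$.
\begin{enumerate}
\item If $p$ is odd, or if $p=2$ and $[k:k^2]\ge16$, then $F$ is not Rost $p$-divisible.
\item For every $p$, the field $F$ is not Rost $p^2$-divisible.
\end{enumerate}
\end{thm}

If $k$ is separably closed, the two hypotheses of Hu and Wu hold trivially and $D^\flat$ is commutative. So the bound is optimal in Theorem\;\ref{model} for all $p$, and in Theorem\;\ref{main} for odd $p$. We have not decided whether Theorem\;\ref{main} holds for $p=2$ and $[k:k^2]=8$. Another consequence is that \emph{$\F_q(\!(t_1)\!)\cdots(\!(t_n)\!)$ is Rost divisible if and only if $n\le3$.}

\medskip

Our method is to read $\cX(D)$ as a failure of \'etale descent for $K(D)$, in the spirit of Kahn and Levine \cite{KL}, and to control the wild part of this failure by topological cyclic homology. The spectrum $\TC(\cO_D|D)$ used below goes back to Hesselholt and Madsen \cite{HM}. Hesselholt, Larsen and Lindenstrauss \cite{HLL} studied it for finite residue fields. Recently Matsukawa \cite{Mat} used \'etale $K$-theory and relative $\TC$ over higher local fields, and determined in particular the image of the reduced norm on $K_2$ over $3$-local fields. The idea of deducing descent bounds from a filtration and the Segal conjecture comes from \cite{Ma1}, \cite{HaW}, \cite{LW} and \cite{BM}. Our $\Z$-indexed filtration is modeled on the replete bar construction of \cite{Ro}. The examples in Theorem\;\ref{sharp} (1) are wild variants of those of \cite[\S2]{Me1}.

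\section{Tame classes and the tame model}\label{sectame}

This section contains the valuation theory that we need.

\newpara\label{nota} Let $F$ be henselian and excellent, with completion $\hat F$. By Greenberg's theorem \cite{Gr}, polynomial equations over $F$ that are solvable in $\hat F$ are solvable in $F$. Hence $\hat D=D\otimes\hat F$ is a division algebra, with the same $\ov D$, $\sigma$ and $\nu$, and the maps $H^3(F)\to H^3(\hat F)$ and $F^*/\Nrd(D^*)\to\hat F^*/\Nrd(\hat D^*)$ are injective. The second map is also surjective, as $\Nrd(\hat D^*)$ is open. So $\cX(D)=\cX(\hat D)$, and \emph{we may assume that $F$ is complete}. We fix the following notation:
\begin{enumerate}
\item $\cO$, $\pi$: the valuation ring of $F$ and a uniformizer;
\item $\cO_D$, $\fm$: the valuation ring of $D$ and its maximal ideal;
\item $v_D$: the valuation of $D$ with $v_D(\Pi)=1$, and $e=v_D(\pi)$, so that $\nu=\deg(D)/e$;
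\item $E$: the center of $\ov D$, and $n=\ind(\ov D)$.
\end{enumerate}

Suppose first that $D$ is tame of $\ell$-power degree, which is automatic if $\ell\ne\car(k)$. Then $\al=\beta+(\chi,\pi)$, where $\beta\in H^2(k)$ and $\chi\in H^1(k)$ are identified with their unramified lifts. By \cite[Thm.\;5.15]{JW}, $E/k$ is the cyclic extension defined by $\chi$, the class of $\ov D$ is $\beta_E$, and $\nu=n$. The next result is a variant of computations in \cite[\S4]{HW} and \cite[\S4]{PPS}.

\begin{prop}\label{tame}
Let $D$ be tame, as above.
\begin{enumerate}
\item The image of $w_D$ is contained in $\frac{\per(\ov D)}{n}\Z/\Z$, with equality if $H^3(k)=0$.
\item If $\Cor_{E/k}$ is injective on $H^3$ and $\cR(\beta_E)=\Nrd(\beta_E)$, then $w_D$ is injective.
\end{enumerate}
\end{prop}
\begin{proof}
The map $H^3(k)\oplus H^2(k)\to H^3(F)$, $(a,b)\mapsto a+b\cup(\pi)$, is injective (for $\ell=\car(k)$ see \cite[Thm.\;3]{Ka3}). So for a unit $u$,
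\[
u\pi^j\in\cR(\al)\iff\beta\cup(\bar u)=0\;\text{ and }\;j\beta=(\chi,\,(-1)^j\bar u)\,.
\]
The last equation has a solution $\bar u$ if and only if $j\beta_E=0$. This proves (1).

Now let $j=0$ and $u\in\cR(\al)$. Then $\bar u=N_{E/k}(a)$ for some $a$, and $\Cor(\beta_E\cup(a))=\beta\cup(\bar u)=0$. By hypothesis $a\in\Nrd(\beta_E)$. So $a$ is a product of norms from finite separable splitting fields $M/E$ of $\beta_E$ (\cite[Prop.\;2.6.8]{GS}). The unramified lift of such an $M$ splits $\al$, and its norm group contains every unit of $F$ with residue in $N_{M/k}(M^*)$. Hence $u\in\Nrd(\al)$.
\end{proof}

\newpara\label{graded} Now let $\car(k)=p$, and let $D$ be arbitrary of $p$-power degree. The graded ring of the $\fm$-adic filtration of $D$ is
\[
G:=\gr D=\ov D[x^{\pm1};\sigma]\,,
\]
and $D^\flat$ is its completion. Put $k^\flat=E^\sigma$ and $m=[E:k^\flat]$. The extension $k^\flat/k$ is purely inseparable (\cite[Prop.\;1.7]{JW}). By Skolem--Noether and Hilbert 90, the center of $G$ is $Z=k^\flat[y^{\pm1}]$, with $y$ homogeneous of degree $m$. Moreover $G$ is graded simple of rank $(mn)^2$ over $Z$. If $P$ is a maximal subfield of $\ov D$ separable over $E$, then $G\otimes_ZP[y^{\pm1}]\cong\End_{P[y^{\pm1}]}(G)$ by comparing ranks. Thus $D^\flat$ is tame, of $p$-power degree over its center $k^\flat(\!(y)\!)$.

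Choose a finite Galois extension $k'/k$, with group $\cG$, such that $k^\flat\otimes_kk'$ contains $P$. Then $G'=G\otimes_kk'$ is a graded matrix algebra over $Z'=Z\otimes_kk'$. Let $F'/F$ be the unramified lift of $k'/k$, and filter $D'=D\otimes F'$ by the $\fm^i\otimes_{\cO}\cO_{F'}$. Lift a rank one idempotent of degree $0$ of $G'=\gr D'$ to an idempotent $\varepsilon\in D'$, and put
\[
\Delta=\varepsilon D'\varepsilon\,.
\]
Then $\gr\Delta=Z'$. So $\Delta$ is a division algebra in the class $\al_{F'}$, its filtration is given by its valuation, and $\Delta^\flat$ is commutative. Since $G$ has rank $[D:F]$ over $\gr F$, the degree of $\Delta$ is $q=\deg(D)/mn$. Its ramification index is $e/m$. This divides $q$, because a uniformizer of $\Delta$ generates a subfield. Therefore
\begin{equation}\label{ndiv}
n\;\text{ divides }\;\nu=qmn/e\,.
\end{equation}

\section{Topological cyclic homology of the valuation ring}\label{secTC}

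In this section $F$ is complete, $\car(k)=p$, and $[k:k^p]=p^{r-1}$ is finite. The algebra $D$ has $p$-power degree.

\newpara A spectrum is \emph{$d$-truncated} if its homotopy groups vanish in degrees $>d$. Let $\T$ be the circle group. We take $\TC$ to be $p$-complete. For a connective cyclotomic spectrum $X$, it is the completed fiber of $\varphi-\can:X^{h\T}\to(X^{tC_p})^{h\T}$, and the target is the $p$-completion of $X^{t\T}$ (\cite[\S II.4]{NS}). Define $\THH(\cO_D|D)$ as the cofiber of the transfer $\THH(\ov D)\to\THH(\cO_D)$, and likewise $\TC(\cO_D|D)$. Quillen's localization sequence and the trace give a map $K(D)\to\TC(\cO_D|D)$.

\begin{prop}\label{bound}
The following map has $(r-2)$-truncated cofiber:
\[
\TC(\cO_D|D)/p\lra
\begin{cases}
\TC(D)/p&\text{if }\car(F)=p\,,\\
L_{K(1)}\TC(\cO_D|D)/p&\text{if }\car(F)=0\,.
\end{cases}
\]
\end{prop}

We prove this after two lemmas.

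\newpara We use filtered spectra $\cdots\to X^{i+1}\to X^i\to\cdots$, indexed by $\Z$, with Day convolution. The cyclic bar construction of a filtered ring $R^\bullet$ is a filtered spectrum with $\T$-action. It carries equivariant Frobenius maps
\[
\varphi:\;\THH(R^\bullet)^i\lra\big(\THH(R^\bullet)^{pi}\big)^{tC_p}\,,
\]
which are natural and multiplicative in $R^\bullet$. The colimit and the associated graded give the usual cyclotomic spectra of the underlying ring and of $\gr R^\bullet$. See \cite[Appendix\;A]{AMMN}, where the construction is made for a general indexing category.

Let $D^\bullet$ be $D$ filtered by $D^i=\fm^i$ for \emph{all} $i\in\Z$. It is an algebra over $F^\bullet=F\cap D^\bullet$. Put
\[
T^i=\THH(D^\bullet)^i\,.
\]
Each $T^i$ is connective, $T^0$ is cyclotomic, and $T^i/T^{i+1}$ is the weight $i$ summand $\THH(G)_i$ of $\THH(G)$.

\begin{lemma}\label{log}
There is an equivalence of cyclotomic spectra $\THH(\cO_D|D)\simeq T^0$, compatible with the maps to $\THH(D)$.
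\end{lemma}
\begin{proof}
Let $\cO^\bullet=\cO_D\cap D^\bullet$. Let $M$ be the cofiber of left multiplication by $\Pi$, viewed as a map from a shift of $\cO^\bullet$ to $\cO^\bullet$. Then $M^i=\ov D$ for $i\le0$ and $M^i=0$ for $i>0$. The ring $D^\bullet$ is obtained from $\cO^\bullet$ by inverting $\Pi\in\cO^1$. So $D^\bullet$-modules are the $\cO^\bullet$-modules right orthogonal to all shifts of $M$. Let $\cE^\bullet$ be the derived endomorphism ring of $M$. By the localization theorem (\cite[Thm.\;3.4]{HSS}), we have a cofiber sequence
\[
\THH(\cE^\bullet)\lra\THH(\cO^\bullet)\lra T^\bullet\,.
\]
It is compatible with $\varphi$. Indeed, by Morita invariance it is obtained by applying $\THH$ to the square of filtered rings
\[
\begin{CD}
\cO^\bullet\times\cE^\bullet@>>>\End(\cO^\bullet\oplus M)\\
@VVV@VVV\\
\cO^\bullet@>>>D^\bullet\,.
\end{CD}
\]
Now $\cE^i$ is the fiber of $\Pi:M^i\to M^{i+1}$. So $\cE^i=0$ for $i>0$, and $\cE^0=\ov D$. Evaluation at $0$ is symmetric monoidal on filtered spectra that vanish in positive indices. Hence $\THH(\cE^\bullet)^0=\THH(\ov D)$. Also $\THH(\cO^\bullet)^0=\THH(\cO_D)$, as $\cO^\bullet$ is constant in indices $\le0$. The map between these is the transfer, so the lemma follows by evaluating the sequence at $0$.
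\end{proof}

\newpara\label{colim} Let $u\in\pi_2\THH(\F_p)^{h\T}$ be the standard lift of B\"okstedt's generator. For a $\THH(\F_p)$-module $Y$ with $\T$-action, one has
\[
Y^{tC_p}\simeq Y^{t\T}/p\simeq(Y/u)^{t\T}
\]
by \cite[IV.4.12, IV.4.13]{NS}. Homotopy orbits commute with colimits, and homotopy fixed points commute with uniformly truncated filtered colimits. So $Y^{tC_p}$, $Y^{t\T}/p$ and $Y^{h\T}/p$ commute with those filtered colimits in which the $Y/u$ are uniformly truncated.

\begin{lemma}\label{segal}
For every $i\in\Z$:
\begin{enumerate}
\item $\THH(G)_i/u$ is $r$-truncated;
\item the fiber of $\varphi_i:\THH(G)_i\to(\THH(G)_{pi})^{tC_p}$ is $(r-3)$-truncated;
\item $(\THH(G)_i)^{tC_p}=0$ if $p\nmid i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebra $G'$ of (\ref{graded}) is Morita equivalent to $Z'$, a regular $\F_p$-algebra with $\Omega^1_{Z'}$ free of rank $r$. So $\THH(G')/u\simeq\HH(Z'/\F_p)$ is $r$-truncated. Moreover, the Frobenius of $\THH(Z')$ has $(r-3)$-truncated fiber. This is the Segal conjecture for regular $\F_p$-algebras (\cite[Cor.\;8.18]{BMS}, \cite{Ma2}). Explicitly, on the $j$-th motivic graded piece $\varphi$ is the map $\tau^{\le j}\Omega^\bullet_{Z'}[2j]\to\Omega^\bullet_{Z'}[2j]$, whose cofiber is $(j-1)$-truncated and is zero for $j\ge r$.

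By \'etale base change, $\THH_*(G')=\THH_*(G)\otimes_ZZ'$, and similarly modulo $u$. Since $Z'/Z$ is Galois, these $\cG$-modules are acyclic. Hence $\THH(G)$ and $\THH(G)/u$ are the homotopy $\cG$-fixed points of their analogs for $G'$. The same then holds for $\THH(G)^{tC_p}=(\THH(G)/u)^{t\T}$, by induction along the finite Postnikov tower of $\THH(G')/u$. Homotopy fixed points preserve truncatedness, so both bounds hold for $G$. This gives (1).

By (1) and (\ref{colim}), $\THH(G)^{tC_p}$ is the direct sum of the $(\THH(G)_i)^{tC_p}$. So the cofiber of $\varphi$ is the sum of the cofibers of the $\varphi_i$ and of the $(\THH(G)_i)^{tC_p}$ with $p\nmid i$. This gives (2). The latter summands are truncated and $2$-periodic, hence zero.
\end{proof}

\begin{proof}[{\bf Proof of Proposition\;\ref{bound}}]
For $i\ge0$ put
\[
P_i=\fib\Big(\varphi-\can:\;(T^{-i})^{h\T}\lra\big((T^{-pi})^{tC_p}\big)^{h\T}\Big)\,,\qquad P_\infty=\varinjlim P_i\,,
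\]
where $\can$ includes the transition $T^{-i}\to T^{-pi}$. By Lemma\;\ref{log}, $P_0/p=\TC(\cO_D|D)/p$.

Let $i\ge1$. By Lemma\;\ref{segal} (3), the projection $T^{-pi}/T^{-p(i-1)}\to\THH(G)_{-pi}$ is an equivalence on Tate constructions. The map $\THH(G)_{-i}\to\THH(G)_{-pi}$ induced by the transition is null, since $-i>-pi$. Therefore $P_i/P_{i-1}\simeq\fib(\varphi_{-i})^{h\T}$, which is $(r-3)$-truncated. It follows that
\begin{equation}\label{wild}
(P_\infty/P_0)/p\;\text{ is $(r-2)$-truncated.}
\end{equation}

\emph{Characteristic $p$.} The spectra $T^{-i}/T^0$ are $r$-truncated modulo $u$, by Lemma\;\ref{segal} (1), and their colimit is $\THH(D)/T^0$. By (\ref{colim}), $(P_\infty/P_0)/p\simeq\TC(\THH(D)/T^0)/p$. So \eqref{wild} is the desired statement.

\emph{Characteristic $0$.} We have $P_\infty/p=\fib(\varphi-\can:A\to B)$, with
\[
A=\varinjlim\,(T^{-i})^{h\T}/p\,,\qquad B=\varinjlim\,(T^{-i})^{t\T}/p\,.
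\]
Let $\kappa:\Sigma^d\mathbb S/p\to\mathbb S/p$ be an Adams self-map, so that $L_{K(1)}X/p=(X/p)[\kappa^{-1}]$ for every spectrum $X$.

\medskip

\emph{Claim 1. The fiber of $\varphi:A\to B$ is $(r-3)$-truncated.}

Let $\Phi^i$ be the fiber of $\varphi:T^i\to(T^{pi})^{tC_p}$. Forgetting the circle action, $\Phi^\bullet$ is a filtered $F^\bullet$-module. With $c=v_D(p)$, the element $p\in F^c$ has an inverse in $F^{-c}$. So it induces an equivalence $\Phi^i\simeq\Phi^{i+c}$, whose composite with the transition to $\Phi^i$ is multiplication by $p$. Hence $\Phi^i/p\simeq\Phi^i/\Phi^{i+c}$. By Lemma\;\ref{segal}, this is a finite extension of the spectra $\fib(\varphi_j)$, and so is $(r-3)$-truncated. Now take homotopy fixed points and pass to the colimit.

\medskip

\emph{Claim 2. The map $\kappa$ acts invertibly on $B$.}

The ring $S=\varinjlim\,(\THH(F^\bullet)^{-i})^{tC_p}$ is an algebra over $\THH(F)$ via $\varphi$. So $p$ is invertible in $S$. The trace gives an equivariant ring map $K(\Z)\to\THH(\Z)\to\THH(F^\bullet)^0$, with trivial action on the source. For a $K(\Z)$-module $V$ put
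\[
B(V)=\varinjlim\,(T^{-i}\otimes_{K(\Z)}V)^{t\T}\,.
\]
This is exact in $V$. If $V$ is an $\F_p$-vector space, then $B(V)/p\simeq\varinjlim\,(T^{-i}\otimes_{K(\Z)}V)^{tC_p}$ by \cite[IV.4.12]{NS}. This is a module over $S$ and over $\F_p$, hence zero. As $B(V)$ is itself an $\F_p$-module, $B(V)=0$. By the Quillen--Lichtenbaum theorem for $\Z$, the module $V=K(\Z)\otimes\cofib(\kappa)$ has only finitely many nonzero homotopy groups, each killed by a power of $p$. So it is a finite extension of shifted $\F_p$-vector spaces, and $B/\kappa=B(V)=0$.

\medskip

Truncated spectra are $K(1)$-acyclic. So the two claims identify $A\to A[\kappa^{-1}]$ with $\varphi:A\to B$, and this map has $(r-2)$-truncated cofiber. By Claim 2, the map $P_\infty/p\to L_{K(1)}P_\infty/p$ has the same cofiber. By \eqref{wild}, $L_{K(1)}P_0\simeq L_{K(1)}P_\infty$. Combining this with \eqref{wild} finishes the proof.
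\end{proof}

\newpara For a ring $R$, let $Q(R)$ be the cofiber of the trace $K(R)\to\TC(R)$, considered up to $p$-completion. The functor $Q$ is invariant under nilpotent extensions (\cite{DGM}) and satisfies excision (\cite{LT}). For commutative rings it is also invariant under henselian surjections (\cite[Thm.\;A]{CMM}). The next lemma replaces this last fact for the noncommutative ring $\cO_D$.

\begin{lemma}\label{rigid}
\begin{enumerate}
\item The fiber $N$ of $Q(\cO_D)\to Q(\ov D)$ is $p$-adically equivalent to a spectrum with no homotopy in degrees $\le1$.
\item If $\car(F)=0$, then $L_{K(1)}K(D)\to L_{K(1)}\TC(\cO_D|D)$ is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \cite[\S4]{DM}, $\THH(\cO)/p\simeq\varprojlim\THH(\cO/\pi^j)/p$. The $\THH(\cO)$-module $\THH(\cO_D)$ is almost perfect, because its base change $\HH(\cO_D/\cO)$ to $\pi_0=\cO$ is. So tensoring with it commutes with limits of towers of connective modules. We get $\THH(\cO_D)/p\simeq\varprojlim\THH(\cO_D/\pi^j)/p$, and hence the same for $\TC$.

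Since $Q(\cO_D/\pi^j)=Q(\ov D)$, it follows that $N$ is $p$-adically equivalent to $\Sigma Y$, where $Y=\varprojlim K(\cO_D,\pi^j\cO_D)$. These relative $K$-theory spectra have no homotopy in degrees $\le0$, and their $\pi_1$ is a quotient of $1+\pi^j\cO_D$. Given elements $g_j\in1+\pi^j\cO_D$, the convergent products $h_j=g_jg_{j+1}\cdots$ satisfy $g_j=h_jh_{j+1}^{-1}$. So $\pi_0Y=\varprojlim^1K_1(\cO_D,\pi^j\cO_D)=0$.

(2) Put $\Lambda=L_{K(1)}Q$. It vanishes on $\F_p$-algebras, whose $K$-theory and $\TC$ are $K(\F_p)$-modules. By nil-invariance it vanishes on $\Z/p^j$-algebras. It remains to show $\Lambda(\cO_D)=0$.

Let $L/F$ be a finite Galois splitting field of $D$. The map $\cO\to\cO_L$ is finite free, so by \cite[Thm.\;5.1]{CMNN} the spectrum $\Lambda(\cO_D)$ is the totalization of the $\Lambda(R_j)$, where $R_j=\cO_D\otimes_\cO\cO_L^{\otimes j}$ and $j\ge1$. Each $R_j$ is contained in a maximal order $R'_j$, which is a product of matrix algebras over $\cO_L$. The two rings share an ideal $p^aR'_j$. By excision $\Lambda(R_j)=\Lambda(R'_j)$, and this is zero by \cite[Thm.\;A]{CMM} applied to $\cO_L$.
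\end{proof}

\section{The Rost kernel and \'etale $K$-theory}\label{secet}

In this section we prove Theorem\;\ref{model}. All $K$-theory spectra and groups, including $F^*=K_1(F)$, are localized at $p$.

\newpara Let $D$ be a central division algebra of $p$-power degree over a field $F$. Assume that $\car(F)=p$, or that $\car(F)=0$ and $\cd_p(F)\le4$. Let $\cK$ be the Postnikov complete sheafification of $L\mapsto K(D_L)$ on the small \'etale site of $F$, and let $K^{\et}(D)$ be its spectrum of global sections. By Morita invariance, the descent spectral sequence reads
\[
E_2^{s,t}=H^s(F,\,K_t(F_s))\Longrightarrow K^{\et}_{t-s}(D)\,,
\]
where $F_s$ is a separable closure. It has finitely many columns and is a module over $K_*(F)$. The determinant identifies the rank one part of $\tau_{\le1}\cK$ with the gerbe of splittings of $D$, so $d_2(1)=\pm\al$ (cf.\ \cite[\S6.9]{KL}). The edge map $\rho:K_1^{\et}(D)\to F^*$ extends the reduced norm. Put
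\[
C(D)=\cofib\big(K(D)\to K^{\et}(D)\big)\,.
\]
Its homotopy groups are torsion, by a transfer argument. As $K_0(D)\to K^{\et}_0(D)$ is injective, $\pi_1C(D)$ is the cokernel of $K_1(D)\to K_1^{\et}(D)$.

For an abelian group $M$, we write $M_{\rm red}$ for the quotient by the maximal divisible subgroup. A surjection with divisible kernel induces an isomorphism on these quotients.

\begin{prop}\label{etale}
The map $\rho$ induces an isomorphism $(\pi_1C(D))_{\rm red}\cong\cX(D)$.
\end{prop}
\begin{proof}
Since $\cX(D)$ has finite exponent, it suffices to show that $\rho$ has image $\cR(\al)$ and divisible kernel.

Suppose $\car(F)=p$. As $\cd(\mathrm{Gal}(F_s/F))\le1$ at $p$, the groups $E_2^{s,t}$ vanish for $s>2$ and are divisible for $s=2$. The group $K_2(F_s)$ has no $p$-torsion, and $K_2(F)\to H^0(F,K_2(F_s)/p)$ is surjective by the Bloch--Kato--Gabber theorem. Hence $E_2^{1,2}=0$, and $\ker\rho$ is a quotient of $E_2^{2,3}$. Finally $E_2^{2,2}=H^3(F)$ (\cite[Appendix\;A]{Me2}), and $d_2(\lambda)=\pm\al\cup(\lambda)$ by the module structure.

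Suppose $\car(F)=0$. By Suslin's computation of $K_*(F_s)$, we have $E_2^{s,2i}=0$ for $s,i\ge1$, and $E_2^{s,2i-1}=H^s(F,\Q_p/\Z_p(i))$ for $s\ge2$ and $i\ge1$. So $\ker\rho$ is an extension of quotients of $H^2(F,\Q_p/\Z_p(2))$ and $H^4(F,\Q_p/\Z_p(3))$. The first group is divisible by the Merkurjev--Suslin theorem, and the second because $\cd_p(F)\le4$. The image of $\rho$ is the kernel of $d_3:F^*\to H^3(F)$.

This differential is defined naturally over all field extensions of $F$, and it kills reduced norms. So it is a normalized invariant of $\mathbf{SL}_1(D)$. By Rost's theorem (\cite[Thms.\;9.11, 11.5]{Me2}), $d_3(\lambda)=c\,\al\cup(\lambda)$ for an integer $c$ independent of the extension. We must see that $c\al$ has the same order as $\al$. For this it suffices to show that over $F(\!(t)\!)$, the relation $d_3(t^a)=0$ implies $a\al=0$.

Let $\cK'$ be the $\tau_{\ge1}$-cover of the analog of $\cK$ over $F(\!(t)\!)$, and let $j_*$ be the direct image to $F$. The stalk of $j_*\cK'$ is computed over the field $F(\!(t)\!)\cdot F_s$, which splits $D$ and has cohomological dimension $1$. By the Quillen--Lichtenbaum theorem for this field, $j_*\cK'$ is the sheafification of $L\mapsto\tau_{\ge1}K(D\otimes L(\!(t)\!))$. So localization gives a boundary map $j_*\cK'\to\Sigma\cK$. Also $j_*\tau_{\ge4}\cK'$ has no homotopy sheaves in degrees $\le2$. Thus, if $d_3(t^a)=0$, then $t^a$ lifts to a section of $\tau_{\le2}j_*\cK'$. Its boundary is a section of $\tau_{\le1}\cK$ of rank $a$, whence $a\al=\pm d_2(a)=0$.
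\end{proof}

\begin{proof}[{\bf Proof of Theorem\;\ref{model}}]
We use the notation of \S\ref{secTC}, with $r\le3$. If $\car(F)=0$, then $\cd_p(F)\le4$ by \cite[Thm.\;3.1]{KK}. So Proposition\;\ref{etale} applies to both $D$ and $D^\flat$. For a spectrum $X$, put $\Gamma X=\fib(X\to X[1/p])$. This depends only on the $p$-completion of $X$. If $X/p$ is $d$-truncated, then $\Gamma X$ is $(d-1)$-truncated.

Let $\KK(D)$ be $\TC(D)$ in characteristic $p$, and $L_{K(1)}K(D)$ in characteristic $0$. Then $L\mapsto\KK(D_L)$ is a Postnikov complete \'etale sheaf (\cite[\S5 and Thm.\;7.14]{CM}). So $K(D)\to\KK(D)$ factors through $K^{\et}(D)$. On the stalk modulo $p$, this map is an equivalence in characteristic $p$ (\cite[Thm.\;6.1]{CMM}), and is $ku/p\to KU/p$ in characteristic $0$. Hence $K^{\et}(D)/p\to\KK(D)/p$ has $(-2)$-truncated cofiber, and
\[
\pi_1C(D)=\pi_1\Gamma\cofib\big(K(D)\to\KK(D)\big)\,.
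\]
The map $K(D)\to\KK(D)$ also factors through $\TC(\cO_D|D)$; in characteristic $0$ this uses Lemma\;\ref{rigid} (2). By Proposition\;\ref{bound}, the spectrum $\Gamma\cofib(\TC(\cO_D|D)\to\KK(D))$ is $0$-truncated. This is where $r\le3$ is essential. We obtain $\pi_1C(D)\cong\pi_1C'$, where
\[
C'=\Gamma\cofib\big(K(D)\to\TC(\cO_D|D)\big)=\cofib\big(\Gamma Q(\ov D)\to\Gamma Q(\cO_D)\big)\,.
\]

The composite $Q(\ov D)\to Q(\cO_D)\to Q(\ov D)$ of transfer and reduction is induced by the bimodule $\ov D\otimes^{\mathbf L}_{\cO_D}\ov D$. Its homology is $\ov D$ in degree $0$ and $\fm/\fm^2$ in degree $1$. By additivity the composite is $1-\sigma_*$, where $\sigma_*$ is induced by the bimodule $\fm/\fm^2=\ov Dx$. So there is a fiber sequence
\[
\Gamma N\lra C'\lra C''\,,\qquad C''=\cofib\big(1-\sigma_*:\Gamma Q(\ov D)\to\Gamma Q(\ov D)\big)\,.
\]
By Lemma\;\ref{rigid} (1), $\pi_0\Gamma N=0$ and $\pi_1\Gamma N$ is divisible. Therefore $\pi_1C'\to\pi_1C''$ is surjective with divisible kernel, and Proposition\;\ref{etale} yields
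\[
\cX(D)\cong(\pi_1C'')_{\rm red}\,.
\]
The right hand side depends only on $(\ov D,\sigma)$, and this pair is the same for $D$ and $D^\flat$.

It remains to express $w_D$ in terms of this pair. Consider the composite of boundary maps
\[
\delta:\;\pi_1C''\lra\pi_0\Gamma Q(\ov D)\lra\pi_{-1}\Gamma K(\ov D)=K_0(\ov D)\otimes\Q_p/\Z_p=\Q_p/\Z_p\,.
\]
Up to a universal sign, its pullback to $\pi_1C(D)$ is the composite
\[
\pi_1C(D)\lra\pi_0\Gamma K(D)=K_1(D)\otimes\Q_p/\Z_p\xrightarrow{\;v_D\;}\Q_p/\Z_p\,.
\]
Let $\xi\in K^{\et}_1(D)$, and choose $\eta\in K_1(D)$ mapping to $p^j\xi$ for some $j$. The last composite sends $\xi$ to $v_D(\eta)/p^j$, again up to a universal sign. Since $\rho(\xi)^{p^j}=\Nrd(\eta)$ has valuation $\nu\,v_D(\eta)$, this number is $w_D(\rho(\xi))$. So $w_D$ and $w_{D^\flat}$ both correspond to $\pm\delta$, with the same sign.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{periods}}\label{secproofs}

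We keep the notation of \S\ref{sectame}. For Theorem\;\ref{main} we need two more lemmas.

\begin{lemma}\label{period}
Suppose $\car(k)=p$ and $[k:k^p]\le p^2$. If $D$ has period $p$, then the period of $D^\flat$ divides $p$.
\end{lemma}
\begin{proof}
For $g\in\cG$, the $\Delta$-module $\varepsilon D'g(\varepsilon)$ has dimension $1$. Choose a generator $u_g$, and write $u_g\,g(u_h)=c_{g,h}u_{gh}$ with $c_{g,h}\in\Delta^*$.

We claim that $\Nrd_\Delta(c)$ is a cocycle representing $-q\al$. Write $D\otimes F_s=\End(V)$. Choose semilinear automorphisms $f_g$ of $V$ inducing the Galois action on $\End(V)$. Then $f_gf_h=a_{g,h}f_{gh}$, where $a$ represents $\al$ (this fixes our sign convention). The maps $u_gf_g$ are semilinear automorphisms of the $q$-dimensional space $\varepsilon V$, and
\[
(u_gf_g)(u_hf_h)=c_{g,h}\,a_{g,h}\,u_{gh}f_{gh}\,.
\]
Taking top exterior powers shows that $\Nrd_\Delta(c)\,a^q$ is a coboundary, as claimed.

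The leading forms $\bar u_g$ are isomorphisms between rank one summands in the graded matrix algebra $G'$. So they satisfy $\bar u_g\,g(\bar u_h)=\bar c_{g,h}\bar u_{gh}$. The same computation shows that $\bar c$, with values in $Z'^*$, represents $-[D^\flat]$.

There is a $1$-cochain $z$ in $\Delta^*$ with $\Nrd_\Delta(c)^p=\partial\Nrd_\Delta(z)$. If $q=1$, this holds because $p\al=0$. If $q>1$, then $q\al=0$, so $\Nrd_\Delta(c)=\partial b$ for a cochain $b$ in $F'^*$. As $\Delta^\flat$ is commutative, Theorem\;\ref{model} gives $\Nrd(\Delta^*)=\cR(\al_{F'})\supseteq F'^{*p}$. So we can solve $\Nrd_\Delta(z)=b^p$.

By Wedderburn's factorization theorem, the reduced norm of an element of $\Delta$ is a product of $q$ of its conjugates. Since $\gr\Delta$ is commutative, passing to leading forms gives $\bar c^{\,pq}=(\partial\bar z)^q$. Now $q$ is a power of $p$ and $Z'$ is a domain of characteristic $p$. Hence $\bar c^{\,p}=\partial\bar z$.
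\end{proof}

\begin{lemma}\label{insep}
Let $K$ be a field of characteristic $p$ with $[K:K^p]\le p^2$.
\begin{enumerate}
\item For $L/K$ finite and purely inseparable, $\Cor:H^3(L)\to H^3(K)$ is injective.
\item If $\beta\in\Br(K)[p]$, then $\cR(\beta)=\Nrd(\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every $\beta\in\Br(K)[p]$ is split by $K^{1/p}$. If $[K:K^p]\le p$, then $H^3=0$ and $\ind(\beta)\le p$, so Example\;\ref{known} (1) applies. Assume $[K:K^p]=p^2$.

(1) The corestriction is induced by the norm $K_2(L_s)\to K_2(K_s)$, so it suffices to show that this norm is bijective. First let $L=K^{1/s}$, with $s$ a power of $p$, and let $f:L_s\to K_s$ be the isomorphism $a\mapsto a^s$. Then $\mathrm{res}\circ f_*=s^2$ and $N\circ\mathrm{res}=s^2$. Hence $s^2N=s^2f_*$, and $N=f_*$ because $K_2$ has no $p$-torsion. In general, choose $s$ with $K\subseteq L\subseteq K^{1/s}\subseteq L^{1/s}$. Both composites of two consecutive norms are bijective, so all three norms are.

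(2) Let $\lambda\in\cR(\beta)$. Choose a purely inseparable extension $L/K$ of degree $p$ containing $\mu=\lambda^{1/p}$. Then $N_{L/K}(\mu)=\lambda$, so $\beta_L\cup(\mu)=0$ by (1). Since $[K^{1/p}:L]=p$, the index of $\beta_L$ divides $p$. By Example\;\ref{known} (1), $\mu\in\Nrd(\beta_L)$, and so $\lambda\in\Nrd(\beta)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem\;\ref{main}}]
Let $D$ have period $p$. By Lemma\;\ref{period}, the class of $D^\flat$ is $\beta+(\chi,y)$, where $\beta\in H^2(k^\flat)$ and $\chi\in H^1(k^\flat)$ are killed by $p$. As $k^\flat/k$ is purely inseparable, $E=k^\flat\otimes_kL$ for a cyclic extension $L/k$ of degree $1$ or $p$. The map $\Cor_{E/k}=\Cor_{L/k}\circ\Cor_{E/L}$ is injective, by hypothesis and Lemma\;\ref{insep} (1). Hence $\Cor_{E/k^\flat}$ is injective. Also $\cR(\beta_E)=\Nrd(\beta_E)$ by Lemma\;\ref{insep} (2).

By Proposition\;\ref{tame} and Theorem\;\ref{model}, $w_D$ is injective, with image in $\frac{\per(\ov D)}n\Z/\Z$. If $n=1$, then $\cR(\al)=\Nrd(\al)$. Otherwise $\per(\ov D)=p$, and \eqref{ndiv} shows that $p\,|\,v(\lambda)$ for every $\lambda\in\cR(\al)$. Then $\lambda\pi^{-v(\lambda)}$ is a unit in $\cR(\al)$, hence a reduced norm. So $\lambda\in F^{*p}\cdot\Nrd(\al)=\cS(\al)$.
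\end{proof}

\begin{proof}[{\bf Proof of Theorem\;\ref{periods}}]
If $\ell=\car(k)$, then $[k:k^\ell]\le\ell^2$ in all cases, and the hypotheses on $k$ pass to $k^\flat$. By Theorem\;\ref{model}, we may therefore assume that $D$ is tame.

(1) Here $H^3(k)=H^3(E)=0$, and $\cR(\beta_E)=\Nrd(\beta_E)$ by Example\;\ref{known} (1). By Proposition\;\ref{tame}, $w_D$ is an isomorphism onto $\frac{\per(\ov D)}n\Z/\Z$.

(2) Finite extensions of $k$ are fields of the same kind. By Proposition\;\ref{tame}, it suffices to know three facts about such fields: corestriction is injective on $H^3$, Rost kernels consist of reduced norms, and period equals index.

For $2$-local fields, the first two facts are \cite[\S3.2, Prop.\;1 and \S3.1, Thm.\;3]{Ka2}. For the third, induction reduces us to classes of period $\ell$. A wild one has index $\ell$ by \cite[\S3, Lemma\;5]{Ka1}. A tame one, $\beta+(\chi,\pi)$, has index $\ell$ by local class field theory: either $\chi=0$, or the field defined by $\chi$ splits $\beta$.

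For $k_0(\!(x)\!)(\!(y)\!)(\!(z)\!)$, the first fact is shown in \cite[Cor.\;1.5]{HW}, and the second follows from part (1). The third holds because the $\ell^s$-torsion of the Brauer group is $\Lambda^2(\Z/\ell^s)^3$, all of whose elements are decomposable.
\end{proof}

\section{Counterexamples over residue fields of larger $p$-rank}\label{secex}

We finally prove Theorem\;\ref{sharp}. Let $F=k(\!(t)\!)$ and $\cO=k[\![t]\!]$, with $\car(k)=p$.

\newpara For a finite-dimensional $F$-algebra $A$, let $N_A(a)$ be the determinant of left multiplication by $a$. If $A$ is central simple of degree $d$, then $N_A=\Nrd^d$. We say that algebras $A_j$ \emph{tend to} $A$ if their structure constants in suitable bases converge to those of $A$. This is preserved by tensoring with a fixed algebra.

\begin{lemma}\label{limit}
Suppose that the $A_j$ tend to a division algebra $A$, and let $c\ge1$. For large $j$, $A_j$ is a division algebra and $N_{A_j}(A_j^*)\subseteq N_A(A^*)\cdot(1+t^c\cO)$.
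\end{lemma}
\begin{proof}
By homogeneity, it suffices to consider coordinate vectors in $\cO^d\setminus t\cO^d$, where $d=\dim A$. On these, $v\circ N_A$ is bounded, because all norms on a finite-dimensional space over a complete field are equivalent. Moreover $N_{A_j}$ converges to $N_A$ uniformly on them.
\end{proof}

The lemma can be iterated, so it also applies to a limit taken first in $j$ and then in $i$.

Let $[a,b)$ be the algebra with generators $\theta,s$ and relations $\theta^p-\theta=a$, $s^p=b$, $s\theta=(\theta+1)s$. Its class corresponds to the form $a\dlog b$, it is split if this form is exact, and $[a^p,b)\cong[a,b)$. Replacing $\theta$ by $t^j\theta$, we see the following. If $a$ and $b$ are $p$-independent in a finite extension $K$ of $F$, then the $K$-algebras $[at^{-pj},b)$ tend to the field $K(a^{1/p},b^{1/p})$.

Fix $p$-independent elements $x,y,z\in k$, and put
\[
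A_{i,j}=[xt^{-pj},y)\otimes[xt^{-p^2i},z)\,.
\]
As $j\to\infty$, this tends to the algebra $[x^{1/p}t^{-pi},z)$ over $F(x^{1/p},y^{1/p})$. As $i\to\infty$, that algebra tends in turn to the field
\[
F_1=k_1(\!(t)\!)\,,\qquad k_1=k(x^{1/p^2},y^{1/p},z^{1/p})\,,
\]
which is purely inseparable of degree $p^4$ over $F$.

\begin{proof}[{\bf Proof of Theorem\;\ref{sharp} (1) for odd $p$}]
We have $N_{F_1}(F_1^*)=F_1^{*p^4}\subseteq t^\Z k^*(1+t^{p^4}\cO)$. By Lemma\;\ref{limit}, for suitable $i,j$ the algebra $D=A_{i,j}$ is a division algebra whose norms $N_D=\Nrd^{p^2}$ lie in the last group. Taking $p^2$-th roots gives
\[
\Nrd(D^*)\subseteq t^\Z k^*(1+t^{p^2}\cO)\,.
\]
The class $\al$ of $D$ has period $p$. So in any element of $\cS(\al)\cap(1+t\cO)$, the coefficient of $t^p$ lies in $k^p$.

Let $\lambda=1+xt^p+\cdots$ be the Artin--Hasse exponential of $xt^p$. Then $\lambda\notin\cS(\al)$. Put $g=\sum_{h\ge0}(xt^p)^{p^h}$, so that $\dlog\lambda=g\dlog x$ and $g=xt^p+g^p$. For every $b\in F$,
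\[
xb^p\dlog\lambda=b^p(xt^p+g^p)\,\mathrm dx=\mathrm d\Big(b^p\big(\tfrac12x^2t^p+xg^p\big)\Big)\,.
\]
So $[xb^p,\lambda)$ is split, and $[xb^p,a)\cup(\lambda)=0$ for every $a\in F^*$. Both factors of $D$ have this form, whence $\lambda\in\cR(\al)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem\;\ref{sharp} (1) for $p=2$}]
Choose $a\in k$ with $x,y,z,a$ being $2$-independent. Let $\al$ be the class of $D=A_{i,j}\otimes[xt^{-2},a)$. Since $[xb^2,x)$ is split for all $b$, we have $x\in\cR(\al)$.

The algebras $D$ tend to the quaternion algebra $H=[x^{1/2}t^{-1},a)$ over $F_1$. Its reduced norm is the form $\psi\perp a\psi$, with $\psi(X,Y)=X^2+XY+x^{1/2}t^{-1}Y^2$. The form $\psi$ is anisotropic, and the leading coefficients of its values lie in $k_1^2$. As $a\notin k_1^2$, the algebra $H$ is a division algebra, and its reduced norms have leading coefficients in $k_1^2(a)\subseteq k^{1/2}$. Thus the values of $N_H=\Nrd_H^{32}$ have leading coefficients in $k^{16}$.

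By Lemma\;\ref{limit}, the same holds for $N_D=\Nrd_D^8$, for suitable $i,j$. So all elements of $\cS(\al)=F^{*2}\cdot\Nrd(\al)$ have leading coefficients in $k^2$. Hence $x\notin\cS(\al)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem\;\ref{sharp} (2)}]
Let $\chi$ be the character of order $p^2$ defined by the Witt vector $(zt^{-pi},\,t^{1-pj})$. Put $\lambda=xt^p$ and
\[
D=(\chi,\lambda)\otimes[xt^{-p^3},y)\,,\qquad\al=[D]\,.
\]
The cup product of each factor with $(\lambda)$ is zero. For the first this holds because $\{\lambda,\lambda\}=\{\lambda,-1\}$, and for the second because $[xt^{-p^3},\lambda)$ is split. So $\lambda\in\cR(\al)$.

The cyclic algebra $(\chi,\lambda)$ is generated by Artin--Schreier--Witt generators $\theta_0,\theta_1$ and an element $s$ with $s^{p^2}=\lambda$. Use the generators $t^i\theta_0$, $t^j\theta_1$, $s$, and let first $j$ and then $i$ go to infinity. The algebra tends to the field
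\[
F_2=F(z^{1/p},\,t^{1/p},\,\lambda^{1/p^2})=k(z^{1/p},x^{1/p^2})(\!(t^{1/p})\!)\,,
\]
of degree $p^4$ over $F$. So $D$ tends to the $F_2$-algebra $[x^{1/p^2}t^{-p},y)$. The latter has an order whose reduction is the field $k(z^{1/p},x^{1/p^3},y^{1/p})$, of degree $p^5$ over $k$. Hence it is a division algebra whose norms to $F$ have valuation in $p^5\Z$. Since $N_D=\Nrd^{p^3}$, Lemma\;\ref{limit} gives $v(\Nrd(\al))\subseteq p^2\Z$ for suitable $i,j$.

Next, $p\al$ is the class of $[zt^{-pi},x)$. This is a division algebra with residue field $k(z^{1/p},x^{1/p})$, so $v(\Nrd(p\al))=p\Z$. It follows that $\per(\al)=p^2$ and $v(\cS(\al))\subseteq p^2\Z$. As $v(\lambda)=p$, we conclude that $\lambda\notin\cS(\al)$.
\end{proof}

\end{document}
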